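\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem*{introdefi}{Definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\Bbbk}
\newcommand{\Kh}{\Bbbk[[h]]}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\fB}{\mathfrak B}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\qn}[1]{\langle #1\rangle}

\title{Rigidity of Coloured Kac-Moody Algebras,\\ the GQE Conjecture and Langlands Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
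A colouring prescribes a deformation of the finite-dimensional representations of $\slt$ along each simple root of a symmetrisable Kac-Moody algebra. We classify, in every type and with no regularity assumption, the admissible colourings whose irreducible highest weight representations are integrable and have the Weyl-Kac characters. Up to rescaling, they come from multiparameter quantum groups of Cartan type and from Kac-Moody (super)algebras.

This settles Bouayad's GQE conjecture. For a connected Dynkin diagram with at least two vertices, it holds for an explicit family of colourings with at most two essential parameters and fails for all the others. The same family gives exactly the generalised quantum enveloping algebras which are formal deformations of the enveloping algebra. We also show that colourings cannot interpolate between two generic Langlands dual quantum groups of non-symmetric type.
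\end{abstract}

\section*{Introduction}

\subsection*{Context}

Let $\g$ be a symmetrisable Kac-Moody algebra over a field $\KK$ of characteristic zero. Let $C=(C_{ij})_{i,j\in I}$ be its Cartan matrix, $(d_i)$ its symmetrising vector, $\h$ its Cartan subalgebra and $E_i,H_i,F_i$ its Chevalley generators.

In \cite{B}, Bouayad proposes to deform the integrable representations of $\g$ while keeping the action of $\h$ and the relations $[E_i,F_j]=0$ for $i\ne j$. The action of each pair $E_i,F_i$ is prescribed by an \emph{$I$-colouring} $\psi$, which amounts to a family of scalars $\psi_i(n,k)$ with $1\le k\le n$. A representation is \emph{$\psi$-integrable} if, for each $i$, it is a direct sum of strings $u,F_iu,\dots,F_i^nu$ on which
\[
H_iu=nu,\qquad E_iu=F_i^{n+1}u=0,\qquad E_iF_i^ku=\psi_i(n,k)\,F_i^{k-1}u .
\]
The classical colouring is $k(n-k+1)$ and the quantum one is $[k]_{q_i}[n-k+1]_{q_i}$.

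The main theorems of \cite{B} assert that every $h$-admissible colouring defines a formal deformation $U_h(\g,\psi)$ of $U(\g)$, and that every admissible colouring has a representation theory parallel to the classical one. They are conditional on the \emph{GQE conjecture}: for $h$-admissible $\psi$, each object of $\mathcal O^{\mathrm{int}}(\g)$ should have a $\psi$-integrable formal deformation. The conjecture is verified in \cite{B} in rank 1, and for the classical and quantum colourings. The sequel \cite{B2} treats rank 1 and announces the general case, with an application to the programme of Frenkel-Hernandez \cite{FH}. We know of no later progress.

\subsection*{Statements of the theorems}

Throughout, \textbf{$C$ is indecomposable and $|I|\ge2$}. For a nonzero scalar $t$, put $\qn{x}_t=(t^x-1)/(t-1)$ if $t\ne\pm1$ and $\qn{x}_t=x$ if $t=\pm1$. Put
\[
P_t(n,k)=\sum_{j=0}^{k-1}t^{\,j+1-k}\qn{n-2j}_t .
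\]
If $t\neq-1$, then $P_t(n,k)=\qn{k}_{1/t}\qn{n-k+1}_t$. The number $P_{-1}(n,k)$ is $-k$ for even $k$ and $n-k+1$ for odd $k$.

\begin{introdefi}
Let $\psi$ be an $I$-colouring with nonzero values in a field $K\supset\KK$.
\begin{itemize}
\item It is \emph{realisable} if, for every dominant integral $\lambda\in\h^*$, there is an irreducible $\psi$-integrable representation with the character of the irreducible $\g$-module $L(\lambda)$. Such a representation is a \emph{realisation} of $\lambda$.
\item It is \emph{standard} if there are functions $t_i,\varphi_i:\ZZ\to\bar K^\times$ and scalars $q_{ij}$ such that, for all $i$ and $x$:
\begin{enumerate}
\item[(S1)] $\psi_i(n,k)=\varphi_i(n-2k+2)\,P_{t_i(n)}(n,k)$ for $1\le k\le n$;
\item[(S2)] $t_i(x-C_{ij})=t_i(x)$ for all $j$, including $j=i$;
\item[(S3)] $t_i(x)$ is not a root of unity, or is $1$, or is $-1$ with $x$ even;
\item[(S4)] $\varphi_i(x-C_{ij})=q_{ij}\varphi_i(x)$ and $q_{ij}q_{ji}=t_i(x)^{C_{ij}}$ for all $j\ne i$.
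\end{enumerate}
\end{itemize}
\end{introdefi}

\begin{introthm}[Classification]\label{thmA}
Let $\psi$ be an $I$-colouring with invertible values in a principal ideal domain $R\supset\KK$. The following two assertions are equivalent.
\begin{enumerate}
\item[(i)] The colouring $\psi$ is realisable over the fraction field of $R$.
\item[(ii)] The colouring $\psi$ is standard.
\end{enumerate}
When they hold, every realisation has a $\psi$-integrable $R$-form.
\end{introthm}

The next theorem replaces the conditional theorems I.9.1 and II.6.4 of \cite{B} by an unconditional equivalence. It holds for every root datum considered there.

\begin{introthm}[The GQE conjecture]\label{thmB}
Let $\psi$ be an $h$-admissible $I$-colouring. The following three assertions are equivalent.
\begin{enumerate}
\item[(i)] The statement of the GQE conjecture holds for $\psi$.
\item[(ii)] The algebra $U_h(\g,\psi)$ is a formal deformation of $U(\g)$.
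\item[(iii)] There are $\eta,r_i\in h\Kh$ and $c_i\in1+h\Kh$, with $C_{ij}r_i+C_{ji}r_j=0$ for $i\ne j$, such that
\[
\psi_i(n,k)=c_i\,e^{r_i(n-2k+1)}\,[k]_i\,[n-k+1]_i,\qquad
[m]_i=\frac{\sinh(md_i\sqrt\eta)}{\sinh(d_i\sqrt\eta)} .
\]
\end{enumerate}
\end{introthm}

Here $[m]_i$ is read as a power series in $\eta$. The constants $c_i$ only rescale the generators. The $r_i$ vanish if the Dynkin diagram has an odd cycle, and otherwise $r_i=\pm d_ir$ with alternating signs. In particular the conjecture is false for every $\g$ under consideration. Remark \ref{remsl3} gives a counterexample of dimension 6.

The last theorem concerns interpolation. Let $X$ be the lattice of weights of the root datum. An isogeny provides a sublattice $X'\subset X$ of finite index and positive integers $\xi_i$, such that $\xi_i\alpha_i\in X'$ and $\xi_i$ divides $\mu(H_i)$ for all $\mu\in X'$. For the Langlands isogeny, some $\xi_i$ exceeds $1$ unless $C$ is symmetric.

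\begin{introthm}[Interpolation]\label{thmC}
Let $R\supset\KK$ be a discrete valuation ring and let $\tau\ne0$ be in its residue field. Let $\psi$ be realisable over the fraction field of $R$, and fix $i$ with $\xi=\xi_i\ge2$. Suppose that each dominant $\lambda\in X$ has a realisation $V$ with the following properties.
\begin{itemize}
\item The space $\bigoplus_{\mu\in X'}V_\mu$ has a graded $R$-lattice stable under operators $E',F'$ which are, on each weight space, nonzero multiples of $E_i^\xi,F_i^\xi$.
\item Modulo the maximal ideal, $[E',F']=[H_i/\xi]_\tau$.
\end{itemize}
Then $\tau$ is algebraic over $\QQ$.
\end{introthm}

Hence the quantum interpolations of \cite[theorems II.7.8 and II.7.13]{B} do not exist in general, even if divided powers are allowed.

\subsection*{Earlier work}

The algebras behind standard colourings are known. They are multiparameter quantum groups of Cartan type \cite{Re,ARS,KKO} and the superalgebras of \cite{K1}. To obtain their characters for all the parameters that we need, we follow the Casimir method of Kac and Lusztig \cite{K2,L}, used in closely related settings in \cite{ARS,CHW,KKO}. We claim no originality for that method.

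It is also known that integrability or Serre relations force conditions of Cartan type, once the commutation relations are assumed to have the shape of those of a quantum group \cite{Ro,KKO}. What is new here is that this shape is itself forced, starting from arbitrary functions $\psi_i(n,k)$ and without a coproduct.

\subsection*{Openings}

Two questions are not settled here. Over a field, reducible representations with the classical characters exist for some non-standard colourings (remark \ref{remhex}), and we do not classify those colourings. Theorem \ref{thmC} is a statement about colourings, and we make no claim about the conjecture of \cite{FH} for the algebra defined there.

\subsection*{Organisation}

Section \ref{secdef} contains preliminaries. Section \ref{seceq} attaches three equations to each edge of the Dynkin diagram, and the appendix solves them. Section \ref{secex} realises the standard colourings. Section \ref{secmain} proves the three theorems.

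\section*{Notations and conventions}

The simple roots are linearly independent, as are the simple coroots, and $\alpha_j(H_i)=C_{ij}$. For $\mu\in\h^*$ we write $\mu_i=\mu(H_i)$. All weights are integral, and any family of integers is of the form $(\mu_i)$. A vector is \emph{singular} if all the $E_i$ kill it. We put $[m]_q=(q^m-q^{-m})/(q-q^{-1})$. Empty products equal $1$.

\section{Colourings and $\psi$-integrable representations}\label{secdef}

\subsection{Colourings}

A colouring in \cite{B} is a pair of functions $\psi^\pm$ with values in an integral domain $R$. All our colourings are \emph{admissible}, meaning that these values are invertible. Up to isomorphism the strings then depend only on the congruence class $\psi^-(n,k)\psi^+(n,n-k+1)$, which is what we denote by $\psi(n,k)$. We put $\psi(n,0)=\psi(n,n+1)=0$.

A colouring over $\Kh$ is \emph{$h$-admissible} if it is given by an element of $\KK[n,k][[h]]$, congruent to $k(n-k+1)$ modulo $h$, such that $\psi(n,n+1)=0$ and $\psi(-n-2,k)=\psi(n,n+k+1)$.

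\subsection{Depth}

Let $V$ be $\psi$-integrable. Then
\[
V_\mu=\bigoplus_{p\ge\max(0,-\mu_i)}F_i^p\big(\ker E_i\cap V_{\mu+p\alpha_i}\big),
\]
and we call $p$ the \emph{$i$-depth}. In depth $p$, the operator $E_iF_i$ acts by $\psi_i(\mu_i+2p,p+1)$. The operator $F_i^rE_i^r$ acts by a unit if $r\le p$ and by zero otherwise. Solving a triangular system, as in \cite[appendix II.A]{B}, gives
\begin{equation}\label{straight}
E_iF_i=\sum_{r\ge0}M_{i,r}(\mu_i)\,F_i^rE_i^r\quad\text{on }V_\mu ,
\end{equation}
with functions $M_{i,r}:\ZZ\to R$ depending only on $\psi_i$. Likewise the projection onto each depth is an $R$-linear combination of the $F_i^rE_i^r$. For $x\ge0$ we write
\[
g_i(x)=M_{i,0}(x)=\psi_i(x,1).
\]

By \eqref{straight}, the subrepresentation generated by a singular weight vector is spanned by its images under the words in the $F_i$. Now let $V$ be $\psi$-integrable over a field, with the character of $L(\lambda)$, and let $v$ span $V_\lambda$. It follows that $V$ is irreducible if and only if
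\begin{equation}\label{irr}
\text{the $F$-words on $v$ span $V$, and the $E$-words $V_\mu\to V_\lambda$ separate vectors.}
\end{equation}
In particular, realisations survive extension of the field.

\subsection{Forms}

\begin{lem}\label{form}
Let $\psi$ be admissible over a principal ideal domain $R$, and let $V$ be a realisation over a field $K'\supset R$. The $R$-span $V_R$ of the $F$-words on $v$ is a $\psi$-integrable $R$-form of $V$.
\end{lem}

\begin{proof}
(Compare \cite[\S II.5.5]{B}.) By \eqref{straight}, $V_R$ is stable under the $E_i$. The $E$-words embed $V_\mu$ in some $K'^N$ and send $V_{R,\mu}$ into $R^N$. Hence $V_{R,\mu}$ is free and $V_{R,\mu}\otimes K'=V_\mu$. The projections onto the depths preserve $V_R$. If $E_iu=0$ for a weight vector $u$ and $0\neq F_i^pu\in V_R$, then $u\in V_R$, as one sees by applying $E_i^p$. So a graded basis of $\ker E_i\cap V_R$ yields a decomposition of $V_R$ into strings.
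\end{proof}

\section{The equations of rank 2}\label{seceq}

In this section $\psi$ has values in a field $K$. We fix two adjacent vertices, call them $1$ and $2$, and put $a=-C_{12}$, $b=-C_{21}$. Every statement has a mirror image in which the two vertices are exchanged.

\subsection{The action of $F_2$ on a $1$-string}

For $0\le s\le\min(a,n)$ and $0\le k\le n$, put
\[
D^n_s(k)=\prod_{j=s+1}^{k}\frac{\psi_1(n,j)}{\psi_1(n+a-2s,\,j-s)}\quad(k\ge s),\qquad D^n_s(k)=0\quad(k<s).
\]
These functions of $k$ are linearly independent, already on $0\le k\le\min(a,n)$. Let $\cD^n$ be their span. The following lemma is a coloured form of the Wigner-Eckart theorem.

\begin{lem}\label{WE}
Let $V$ be $\psi$-integrable and let $u\in\ker E_1$ be a weight vector with $H_1u=nu$. There are vectors $A_su\in\ker E_1$ of $H_1$-weight $n+a-2s$, with $A_0u=F_2u$, such that
\[
F_2F_1^ku=\sum_{s=0}^{\min(a,k)}D^n_s(k)\,F_1^{k-s}A_su\qquad(0\le k\le n).
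\]
In particular $F_2F_1^kV\subset F_1^{k-a}V$ for $k\ge a$.
\end{lem}

\begin{proof}
Decompose by depth: $F_2F_1^ku=\sum_sF_1^{k-s}u_{s,k}$, where $u_{s,k}\in\ker E_1$ has $H_1$-weight $n+a-2s$ and $0\le k-s\le n+a-2s$. Since $E_1$ commutes with $F_2$, this vector is killed by $E_1^{k+1}$, so $s\ge0$. For the same reason, $E_1$ sends the term of index $(s,k)$ to $\psi_1(n,k)$ times the term of index $(s,k-1)$. For $k=n$ only indices $s\le a$ occur, hence the same holds for all $k$. For $s<k$ we get
\[
\psi_1(n+a-2s,k-s)\,u_{s,k}=\psi_1(n,k)\,u_{s,k-1}.
\]
Take $A_su=u_{s,s}$.
\end{proof}

\subsection{Layers}

Let $V$ be a realisation of $\lambda$ with highest weight vector $v$, and put $n=\lambda_1$, $\ell=\lambda_2$. Its $m$th \emph{layer} is $V^m=\bigoplus_kV_{\lambda-k\alpha_1-m\alpha_2}$. By \eqref{irr} and lemma \ref{WE}, it is spanned by the vectors $F_1^kA_{s_m}\cdots A_{s_1}v$.

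\begin{lem}\label{nonzero}
If $m\le\ell$ and $0\le s\le\min(n,am)$, then $\ker E_1\cap V_{\lambda-s\alpha_1-m\alpha_2}\ne0$. In particular $A_sv\ne0$ for $\ell\ge1$ and $s\le\min(a,n)$, and $A_a^mv\ne0$ for $\ell\ge m$ and $n\ge am$.
\end{lem}

\begin{proof}
The dimension in question is a difference of two weight multiplicities, so we may compute it in $L(\lambda)$. This module is the quotient of the Verma module by the relations $F_j^{\lambda_j+1}v=0$ \cite[corollary 10.4]{K2}. Only the relation with $j=1$ affects the $m$th layer.

The quotient by that relation is $U(\mathfrak u)\otimes L(n)$ as an $\slt$-module, where $\mathfrak u$ is the sum of the negative root spaces other than $\g_{-\alpha_1}$. The element $F_2^m\in U(\mathfrak u)$ generates a copy of $L(am)$, and $L(am)\otimes L(n)$ contains $L(n+am-2s)$. The last sentence of the lemma follows from the spanning set of $V^m$.
\end{proof}

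\subsection{The three equations}

\begin{prop}\label{eqs}
Let $\psi$ be realisable and let $n\ge a$.
\begin{enumerate}
\item[(a)] For $\ell\ge0$, the function $k\mapsto g_2(\ell+bk)$ lies in $\cD^n$. If $\ell\ge1$, its coordinate on $D^n_a$ is nonzero.
\item[(b)] For $x\ge0$ and $0\le r\le a$, the function $k\mapsto M_{2,1}(x+bk)D^n_r(k)$ is, on $0\le k\le n$, a linear combination of the $D^{n+a}_s$ with $s\ge r$.
\item[(c)] For $p\ge0$ and $x\ge(ab-1)p$,
\[
\psi_2(x+2p,p+1)=g_2(x)+M_{2,1}(x)\,\psi_2(x+2p,p).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take $(\lambda_1,\lambda_2)=(n,\ell)$. The vector $F_1^kv$ is killed by $E_2$ and has $H_2$-weight $\ell+bk$. Write $E_2A_sv=c_sF_1^sv$. Applying $E_2$ to lemma \ref{WE} gives $g_2(\ell+bk)=\sum_sc_sD^n_s(k)$. If $c_a=0$, then $A_av$ is singular, hence zero. Lemma \ref{nonzero} excludes this for $\ell\ge1$.

(b) Take $(\lambda_1,\lambda_2)=(n,x+2)$. The vector $w=F_1^kF_2v$ has $H_2$-weight $x+bk$. It satisfies $E_2w=g_2(x+2)F_1^kv$ and $E_2^2w=0$. By \eqref{straight},
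\[
E_2F_2w=g_2(x+bk)\,F_1^kA_0v+g_2(x+2)M_{2,1}(x+bk)\sum_rD^n_r(k)\,F_1^{k-r}A_rv .
\]
On the other hand, write $E_2A_sF_2v=\sum_{r\le s}c_{sr}F_1^{s-r}A_rv$. Lemma \ref{WE} for $u=F_2v$ gives
\[
E_2F_2w=\sum_r\sum_{s\ge r}c_{sr}D^{n+a}_s(k)\,F_1^{k-r}A_rv .
\]
The vectors $F_1^{k-r}A_rv$ with $r\le\min(a,k)$ are independent by lemma \ref{nonzero}. Compare coefficients, using (a) for the additional term when $r=0$.

(c) Let $m\ge2$ and $\ell\ge m$, and take $(\lambda_1,\lambda_2)=(am,\ell)$. The vector $w=F_1^{am}F_2^mv$ has $H_2$-weight $x=\ell+(ab-2)m$. We apply \eqref{straight} to $w$ and reduce modulo $F_1V$, a subspace stable under $E_2$.

By lemma \ref{WE}, $E_2F_2w\in F_1V$. The vector $F_2^rE_2^rw$ vanishes for $r>m$. For $r\le m$ it is a nonzero multiple of $F_2^rF_1^{am}F_2^{m-r}v$, which lies in $F_1V$ if $r<m$. By induction on $j$, the vector $F_2^jF_1^{am}v$ is a nonzero multiple of $F_1^{a(m-j)}A_a^jv$ modulo $F_1^{a(m-j)+1}V$. Therefore
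\[
M_{2,m}(x)\,A_a^mv\in F_1V\cap\ker E_1=0 .
\]
By lemma \ref{nonzero}, $M_{2,m}(x)=0$ for all $m\ge2$ and $x\ge(ab-1)m$. Now evaluate \eqref{straight} in depth $p$.
\end{proof}

\subsection{Two examples}

\begin{rem}\label{remsl3}
The first assertion of (a) uses only the character of $V$, not its irreducibility. For $\mathfrak{sl}_3$ and the representation of dimension $6$, with $(n,\ell)=(2,0)$, it reads
\[
\psi_1(1,1)\,\psi_2(2,1)=\psi_1(2,2)\,\psi_2(1,1).
\]
If $\psi_1$ is quantum and $\psi_2$ is classical, this says $2=q+q^{-1}$. So the GQE conjecture and the conclusion of \cite[theorem II.6.1]{B} both fail here.
\end{rem}

\begin{rem}\label{remhex}
Irreducibility cannot be omitted from theorem \ref{thmA}. For $\mathfrak{sl}_3$, the weights of $L(\lambda)$ are the integer triples with a given sum and with entries in a given interval. Take them as a basis, and let $E_i,F_i$ act by translation, or by zero when the translate is not a weight. If $\mu$ and $\mu+\alpha_i-\alpha_j$ are weights and $i\ne j$, so are $\mu+\alpha_i$ and $\mu-\alpha_j$. Hence this representation is integrable for the constant colouring $1$, which is not standard. By the classical rule for the weight multiplicities of $\mathfrak{sl}_3$, each $\ch L(\lambda)$ is a sum of characters of such representations.
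\end{rem}

\section{Standard realisations}\label{secex}

In this section $K$ is algebraically closed.

\subsection{A character formula}

\begin{prop}\label{char}
Let $t_i,\theta_{ij}\in K^\times$ satisfy $\theta_{ii}=t_i^{-1}$ and $\theta_{ij}\theta_{ji}=t_i^{-C_{ij}}$, and let $\lambda$ be dominant. Assume one of the following.
\begin{enumerate}
\item[1)] Every $t_i$ is $\pm1$, and if $t_i=-1$ then $\lambda_i$ and all the $C_{ij}$ are even.
\item[2)] No $t_i$ is a root of unity.
\end{enumerate}
Then there is a graded space $V$ with the character of $L(\lambda)$, irreducible under operators $e_i,f_i$ of degrees $\alpha_i,-\alpha_i$, such that
\begin{equation}\label{rel}
e_if_j-\theta_{ij}f_je_i=\delta_{ij}\qn{H_i}_{t_i}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Case 1.} Put $p_i=1$ if $t_i=-1$ and $p_i=0$ otherwise. Consider the contragredient Lie superalgebra with matrix $C$ and parities $p_i$. Under the stated evenness conditions, its irreducible module of highest weight $\lambda$ has character
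\begin{equation}\label{WK}
\sum_{w\in W}\mathrm{sgn}(w)e^{w(\lambda+\rho)}\Big/\sum_{w\in W}\mathrm{sgn}(w)e^{w\rho}=\ch L(\lambda);
\end{equation}
see \cite{K1}, and \cite[theorem 10.4]{K2} when all $p_i$ vanish. This treats $\theta_{ij}=(-1)^{p_ip_j}$.

In general, $\epsilon_{ij}=(-1)^{p_ip_j}\theta_{ij}$ satisfies $\epsilon_{ii}=\epsilon_{ij}\epsilon_{ji}=1$. Order $I$, and let $\gamma_i$ act on the weight $\lambda-\sum m_j\alpha_j$ by $\prod_{j<i}\epsilon_{ij}^{m_j}$. The operators $\gamma_ie_i$ and $\gamma_i^{-1}f_i$ satisfy \eqref{rel}.

\medskip
\emph{Case 2.} Rescale $e_i$ so that the right side of \eqref{rel} is $\delta_{ij}(1-t_i^{H_i})$. Extend $\theta$ to a bicharacter of the root lattice, so that $\theta(\alpha_i,\beta)\theta(\beta,\alpha_i)=t_i^{-\beta_i}$.

\emph{Verma modules.} In the free algebra on letters $x_i$ of degree $|x_i|=\alpha_i$, define on words
\[
\partial_iy=\sum_{y=y'x_iy''}\theta(\alpha_i,|y'|)\,y'y'',\qquad
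\partial'_iy=\sum_{y=y'x_iy''}\theta(|y''|,\alpha_i)\,y'y''.
\]
Pair $x_{i_1}\cdots x_{i_m}$ with $x_{j_1}\cdots x_{j_m}$ by summing $\prod_{k<l,\ \pi(k)<\pi(l)}\theta_{i_li_k}$ over the permutations $\pi$ with $j_{\pi(k)}=i_k$. This form is symmetric, and
\[
(yx_i,z)=(y,\partial_iz),\qquad(x_iy,z)=(y,\partial_i'z).
\]
Its radical $J$ is thus an ideal stable under $\partial_i$ and $\partial'_i$. Let $\fB$ be the quotient by $J$.

Write $y^-$ and $y^+$ for the results of substituting the $f_i$ and the $e_i$ in $y$. For $y$ of degree $\beta$ and a vector $w$ of weight $\mu$, the relations give
\begin{align}
e_iy^-w&=\theta(\alpha_i,\beta)\,y^-e_iw+(\partial_iy)^-w-t_i^{\mu_i}\theta(\alpha_i,\beta-\alpha_i)\,(\partial'_iy)^-w,\label{c1}\\
y^+f_iw&=\theta(\beta,\alpha_i)\,f_iy^+w+(\partial'_iy)^+w-t_i^{\mu_i}\theta(\alpha_i,\beta-\alpha_i)^{-1}(\partial_iy)^+w.\label{c2}
\end{align}
By \eqref{c1}, the free $\fB$-module $M(\mu)$ on a singular vector of weight $\mu$ is a representation of the relations. By \eqref{c2} and induction, $J^+$ acts on it by zero.

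\emph{The Casimir operator.} Since $t_i^{C_{ij}}=t_j^{C_{ji}}$, each coset of the root lattice carries a nowhere zero function $c$ with $c(\mu-\alpha_i)=t_i^{\mu_i}c(\mu)$. Let $y,z$ run over dual bases of $\fB_\beta$. For $w$ of weight $\mu$ in a Verma module, put
\[
\Omega_\beta w=\sum y^-z^+w,\qquad \Xi_\beta=\sum y^-f_iz^+w,\qquad \Omega w=\sum_\beta c(\mu+\beta)\,\Omega_\beta w .
\]
Equation \eqref{c2} and the two adjunctions give
\[
\Omega_\beta f_iw=f_i\Omega_{\beta-\alpha_i}w+\theta(\beta,\alpha_i)\,\Xi_\beta-t_i^{\mu_i}\theta(\alpha_i,\beta-\alpha_i)^{-1}\Xi_{\beta-\alpha_i}.
\]
In $\Omega f_iw$ the terms $\Xi_\beta$ cancel by the choice of $c$. So $\Omega$ commutes with the $f_i$ and acts on $M(\mu)$ by $c(\mu)$. Hence $c(\mu')=c(\mu)$ whenever $\mu'$ is the highest weight of a subquotient of $M(\mu)$.

As $\QQ$ is divisible and the diagram is connected, there is a homomorphism $\nu:K^\times\to\QQ$ with $\nu(t_i)=d_i$ for all $i$. For the invariant form with $(\mu,\alpha_i)=d_i\mu_i$, the function $2\nu(c(\mu))+|\mu+\rho|^2$ is constant on the coset. Let $V$ be the irreducible quotient of $M(\lambda)$. As in \cite[\S9.8]{K2}, we obtain
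\begin{equation}\label{link}
\frac{e^\rho\ch V}{\ch M(0)}=\sum_{\mu\le\lambda,\ |\mu+\rho|^2=|\lambda+\rho|^2}n_\mu e^{\mu+\rho},\qquad n_\lambda=1 .
\end{equation}

\emph{Weyl symmetry.} For $j\ne i$ put $z_0=x_j$ and $z_{m+1}=x_iz_m-t_i^m\theta_{ij}^{-1}z_mx_i$. Then $\partial_iz_m=0$ and $\partial_jz_{m+1}=(\theta_{ji}-t_i^m\theta_{ij}^{-1})\,x_i\partial_jz_m$. So $z_{1-C_{ij}}\in J$, and $x_i^Nx_j\in\fB x_i^{N+C_{ij}}$ for $N\ge-C_{ij}$.

For dominant $\mu$, the quotient of $M(\mu)$ by the singular vector $f_i^{\mu_i+1}v$ is therefore finite-dimensional along each line $\mu'+\ZZ\alpha_i$. Moreover $q^{1-H_i}e_i$ and $f_i$ satisfy, up to a scalar, the relation of $U_q(\slt)$ with $q^2=t_i$. So this quotient and $V$ have $s_i$-invariant characters.

Right multiplication by $x_i$ is injective on $\fB$. Indeed, if $m\geq1$ is minimal with $\partial_i'^my=0$, then $\partial_i'^m(yx_i)=\qn{m}_{1/t_i}\partial_i'^{m-1}y$. Taking $\mu=0$, we find that $(1-e^{-\alpha_i})\ch M(0)$ is $s_i$-invariant. It is a series in the $e^{-\alpha_j}$, $j\ne i$, with coefficients in $\ZZ[e^{\pm\alpha_i}]$ and constant term $1$, so its inverse is invariant too.

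Thus \eqref{link} is $W$-anti-invariant. By the argument of \cite[\S10.4]{K2}, it equals the numerator of \eqref{WK}. The case $\lambda=0$ identifies $e^\rho/\ch M(0)$ with the denominator.
\end{proof}

\subsection{Theorem}

\begin{thm}\label{exist}
A standard colouring is realisable over $K$.
\end{thm}

\begin{proof}
Fix a dominant $\lambda$. By (S2), $t_i(\mu_i)$ takes a single value $t_i$ on the coset of $\lambda$ modulo the root lattice. Put $\theta_{ii}=t_i^{-1}$ and $\theta_{ij}=q_{ij}^{-1}$. By (S2)--(S4) and connectedness, proposition \ref{char} applies. On the resulting space put $F_i=f_i$ and $E_i=\varphi_i(H_i)e_i$. Then (S4) gives $[E_i,F_j]=0$ for $i\ne j$.

Up to rescaling, each pair $e_i,f_i$ defines a locally finite weight representation of $\slt$, of $\mathfrak{osp}(1|2)$, or of $U_q(\slt)$ with $q$ not a root of unity. Such a representation is a direct sum of strings. On a string, \eqref{rel} gives $e_if_i^ku=P_{t_i}(n,k)f_i^{k-1}u$. By (S1), the representation is $\psi$-integrable.
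\end{proof}

\section{Main results}\label{secmain}

\subsection{Classification}

\begin{proof}[Proof of theorem \ref{thmA}]
Theorem \ref{solve} of the appendix shows that (i) implies (ii). The converse and the last assertion follow from theorem \ref{exist} and lemma \ref{form}.
\end{proof}

\subsection{The GQE conjecture}

Let $\g_F$ be the Lie algebra generated by $\h$ and the $E_i,F_i$, subject only to the weight relations and to $[E_i,F_j]=0$ for $i\ne j$. The algebra $\cU=U_h(\g,\psi)$ is the quotient of $U(\g_F)[[h]]$ by the common annihilator of the ($h$-adically completed) $\psi$-integrable representations. It is topologically free \cite[\S I.6.3]{B}. It is a formal deformation when $\cU/h\cU\simeq U(\g)$ compatibly with the generators.

Each $U_h(\slt,\psi_i)$ maps to $\cU$. We use three unconditional results on this algebra \cite[theorems I.5.3--I.5.5]{B}.
\begin{enumerate}
\item[(R1)] It is topologically presented by the weight relations and one relation $EF=\sum_rF^rS_r(H)E^r$, where $S_r\in\KK[H][[h]]$ tends to $0$.
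\item[(R2)] Its integrable topologically free representations are $\psi_i$-integrable.
\item[(R3)] It contains an $\slt$-triple $(e,H,F)$ with $e\equiv E$ modulo $h$.
\end{enumerate}

\begin{proof}[Proof of theorem \ref{thmB}]
\emph{(i) implies (ii).} This is the argument of \cite[\S I.8.3 and \S I.9.2]{B}. The category $\mathcal O^{\mathrm{int}}(\g)$ separates the elements of $U(\g)$ \cite[proposition I.1.2]{B}, so (i) yields a map $\cU/h\cU\to U(\g)$. It remains to check the relations of $\g$ in $\cU/h\cU$.

The relation $[E_i,F_i]=H_i$ comes from (R3). The operator $\ad(e)^{1-C_{ij}}E_j$ commutes with $F_i$ and raises the $H_i$-weight. It sends the top of an $i$-string of highest weight $n$ to a vector of larger weight killed by $F_i^{n+1}$, which is zero. So it vanishes in $\cU$. This gives the Serre relations for the $E_i$. By (R1), $U_h(\slt,\psi_i)$ has an anti-automorphism exchanging $E$ and $F$. It provides a triple $(E,H,f)$, and the Serre relations for the $F_i$ follow in the same way.

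\medskip
\emph{(ii) implies that $\psi$ is realisable over $\KK((h))$.} Let $\lambda\in\h^*$ be dominant integral, not necessarily in $X$. The algebra $\cU$ has a topological basis of products $y^-y^0y^+$. Here $y^\pm$ runs over words forming a basis of $U(\mathfrak n^\pm)$, and $y^0$ over the monomials in a basis of $\{H-\lambda(H):H\in\h\}$.

Let $\mathcal N$ be the closed span of the basis elements with $y^+\ne1$, and let $\mathcal I\supset\mathcal N$ be the closed left ideal generated by the $E_i$. A nonempty $E$-word is a combination of elements $y^+\ne1$, plus $h$ times an element of positive weight. The latter element lies in $\mathcal N$. So $\mathcal I$ is contained in the closure of $\mathcal N+h\mathcal I$, and iterating gives $\mathcal I=\mathcal N$. It follows that the Verma module of $\cU$ of highest weight $\lambda$ has the topological basis $(y^-v)$.

The relation (R1) determines the vectors $E_iF_i^kv$ by the same recursion as in a string. Hence $F_i^{\lambda_i+1}v$ is singular. Let $V$ be the quotient by these vectors. Then $V_\lambda\simeq\Kh$ and $V/hV=L(\lambda)$.

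Let $d=\dim L(\lambda)_\mu$. By Nakayama's lemma, $V_\mu$ is generated by $d$ of the $F$-words on $v$. Suitable $E$-words define a map $V_\mu\to V_\lambda^d$ which is bijective modulo $h$, hence surjective, hence bijective. So $V_\mu$ is free of rank $d$, and $\bigoplus V_\mu$ is $\psi$-integrable by (R2). It satisfies \eqref{irr} over $\KK((h))$.

\medskip
\emph{Realisability implies (iii).} By theorem \ref{thmA}, $\psi$ is standard. Fix $i$ and put $\sigma(n)=t_i(n)+t_i(n)^{-1}$. By (S1),
\[
\psi_i(3,2)/\psi_i(1,1)=2+\sigma(1),\qquad\psi_i(4,2)/\psi_i(2,1)=1+\sigma(0).
\]
So $\sigma(1)\in2+h\Kh$, and $t_i(1)=e^{2\hbar_i}$ with $\hbar_i^2\in h\Kh$. Put $[m]=\sinh(m\hbar_i)/\sinh\hbar_i$. For odd $n$, (S1) gives
\[
[n]\,\psi_i(n+2,2)=[2][n+1]\,\psi_i(n,1).
\]
Both sides lie in $\KK[n][[h]]$, so the identity also holds for $n=2$. Hence $\sigma(0)=\sigma(1)$. Together with (S4), this shows that $t_i$ is constant and that $C_{ij}\hbar_i=C_{ji}\hbar_j$. Thus $\hbar_i=d_i\sqrt\eta$ with $\eta\in h\Kh$.

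We can now write $\psi_i(n,k)=\chi_i(n-2k+1)[k]_i[n-k+1]_i$, where $\chi_i(x)=e^{\hbar_ix}\varphi_i(x+1)$ lies in $1+h\Kh$. Condition (S4) becomes
\begin{equation}\label{kappa}
\chi_i(x-C_{ij})=\kappa_{ij}\,\chi_i(x),\qquad\kappa_{ij}\kappa_{ji}=1\qquad(i\ne j).
\end{equation}
Choose a neighbour $j$ of $i$ and write $\kappa_{ij}=e^{-C_{ij}r_i}$. The function $e^{-r_ix}\chi_i(x)$ is periodic. For $x\ge0$ it equals $e^{-r_ix}\psi_i(x+1,1)/[x+1]_i$, whose coefficients in $h$ are rational functions of $x$. So it is a constant $c_i$, and \eqref{kappa} gives $C_{ij}r_i+C_{ji}r_j=0$.

\medskip
\emph{(iii) implies (i).} The functions $\chi_i(x)=c_ie^{r_ix}$ satisfy \eqref{kappa}, so $\psi$ is standard with $t_i=e^{2d_i\sqrt\eta}$. Theorem \ref{thmA} provides a $\psi$-integrable representation over $\Kh$ with the character of $L(\lambda)$. Modulo $h$ it satisfies $[E_i,F_i]=H_i$, hence the Serre relations, by the argument of the first step. Its reduction is therefore $L(\lambda)$. Take direct sums and complete.
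\end{proof}

\subsection{Isogenic and Langlands interpolations}

\begin{proof}[Proof of theorem \ref{thmC}]
Suppose that $\tau$ is transcendental. Let $K$ be the fraction field of $R$ and let $j$ be a neighbour of $i$. Choose $\mu\in X'$ with all its coordinates large, and put $m=\mu_i/\xi$. In any realisation, $E_i^\xi F_i^\xi$ acts on the part of $V_\mu$ of $i$-depth $p$ by
\[
\varepsilon_p=\prod_{l=1}^{\xi}\psi_i(\mu_i+2p,\,p+l).
\]
The colouring is standard by theorem \ref{thmA}. The factors $\varphi_i$ in $\varepsilon_p$ do not depend on $p$. So the ratios of the $\varepsilon_p$ lie in $K_0=K\cap\QQ(t)$, where $t=t_i(\mu_i)$.

Take first $\lambda=\mu+\alpha_i+\alpha_j$. The depths $0$ and $1$ occur in $V_\mu$ by lemma \ref{nonzero}. As $E'V_\mu=0$, the operator $E'F'$ reduces to the scalar $[m]_\tau\neq0$. Thus $\varepsilon_1/\varepsilon_0$ reduces to $1$. If $t$ is transcendental, then $\varepsilon_1/\varepsilon_0\ne1$, because this rational function of $t$ exceeds $1$ at $t=1$. The valuation is then nontrivial on $K_0$, a field of transcendence degree $1$. So the residue field of $K_0$ is algebraic over $\QQ$. This is also true if $t$ is algebraic.

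Take next $\lambda=\mu+\xi\alpha_i+\xi\alpha_j$. Then $\dim V_\mu\ge2$, and $V_{\mu+\xi\alpha_i}$ is a line killed by $E'$. The reduction of $F'E'$ on $V_\mu$ thus has rank $1$ and trace $[m+2]_\tau$. So that of $E'F'$ has the two eigenvalues $[m]_\tau$ and $[m]_\tau+[m+2]_\tau$. Their ratio is the reduction of some $\varepsilon_p/\varepsilon_{p'}$, hence is algebraic. This contradicts the transcendence of $\tau$.
\end{proof}

Theorems II.7.8 and II.7.13 of \cite{B} call for a colouring $\psi_u$ whose representations specialise at $u=0$ to those of $U_q(\g)$, and at $u=1$ to those of the isogenic quantum group, with $q$ an indeterminate. Suppose that $X$ contains fundamental weights. Condition \eqref{irr} holds at $u=0$ for the irreducible representations, so it holds over the fraction field, and $\psi_u$ is realisable. Theorem \ref{thmC}, applied to the local ring at $u=1$, excludes such a colouring as soon as some $\xi_i\ge2$.

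\appendix

\section{Resolution of the equations of rank 2}

\subsection{Statement}

\begin{thm}\label{solve}
A realisable colouring is standard.
\end{thm}

We may assume that $K$ is algebraically closed. We keep the notation of section \ref{seceq}. The letters (a), (b), (c) refer to proposition \ref{eqs}. Each lemma below is also used in its mirror form.

An \emph{exponential polynomial} is a function $k\mapsto\sum_zp_z(k)z^k$ on $\ZZ$, with finitely many distinct \emph{bases} $z\in K^\times$ and nonzero polynomials $p_z$. Its \emph{order} is $\sum_z(1+\deg p_z)$. These functions form a ring. A function which is an exponential polynomial on each residue class modulo some integer is itself one. If an exponential polynomial of order at most $N$ vanishes at $N$ consecutive integers, it is zero.

\subsection{Lemma: non-vanishing}

\begin{lem}\label{A1}
For large $x$, $M_{1,1}(x)$ agrees with a function $B_1:\ZZ\to K^\times$ satisfying $B_1(x+a)=\zeta_1B_1(x)$ for a constant $\zeta_1$.
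\end{lem}

\begin{proof}
Take $r=a$, $n=a+1$ and $k=a,a+1$ in (b). This gives a constant $\zeta_2\ne0$ with $M_{2,1}(x+b)=\zeta_2M_{2,1}(x)$ for $x\ge ab$. Likewise $M_{1,1}(x+a)=\zeta_1M_{1,1}(x)$ for $x\ge ab$. It remains to exclude that $M_{1,1}(m)=M_{1,1}(m+a)=0$ for arbitrarily large $m$.

In that case, the mirror of (c) and induction on $j$ give
\[
\psi_1(m'+2,j+1)=\psi_1(m',j)\qquad(1\le j\le a,\ \ m'\in\{m,m+a\}).
\]
So for $0\le k\le a$ we have $D^{m+2}_s(k+1)=D^m_{s-1}(k)$ when $s\ge1$, and $D^{m+2}_0(k+1)$ is a constant multiple of $D^m_0(k)$. By (a) for $(m+2,0)$, the function $k\mapsto g_2(b+bk)$ on $0\le k\le a$ is a combination of $D^m_0,\dots,D^m_{a-1}$. This contradicts (a) for $(m,b)$.
\end{proof}

Since $k\mapsto B_2(x+bk)$ is geometric of ratio $\zeta_2$, assertion (b) now holds for all $x\in\ZZ$, with $B_2$ in place of $M_{2,1}$.

\subsection{Lemma: divided differences}

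Choose $\Gamma:\ZZ\to K^\times$ with $B_1(x)=\Gamma(x)/\Gamma(x+2)$. Put $G=g_1/\Gamma$ and choose $Z$ with $Z(x+1)-Z(x-1)=G(x)$. For each $k$ and all large $n$, the mirror of (c) gives
\begin{equation}\label{Z}
\psi_1(n,k)=\Gamma(n-2k+2)\,\big(Z(n+1)-Z(n-2k+1)\big).
\end{equation}
Put $y_j=Z(n+a+1-2j)$ and $\kappa(k)=\prod_{j=1}^k\psi_1(n,j)/\Gamma(n+a-2j+2)$. In the same range, $y_0,\dots,y_k$ are distinct and
\begin{equation}\label{D}
D^n_s(k)=\frac{\kappa(k)}{\kappa(s)}\prod_{j=s+1}^k\frac1{y_s-y_j}\qquad(k\ge s).
\end{equation}

\begin{lem}\label{A2}
For large $n$, an element of $\cD^n$ which vanishes at $1,\dots,a+1$ vanishes at $0$.
\end{lem}

\begin{proof}
By \eqref{D}, for $D\in\cD^n$ there are scalars $z_0,\dots,z_{a+1}$ with $z_{a+1}=0$ and
\[
\frac{D(k)}{\kappa(k)}=\sum_{s=0}^kz_s\prod_{0\le j\le k,\ j\ne s}\frac1{y_s-y_j}\qquad(0\le k\le a+1).
\]
These are the Newton coefficients of the polynomial interpolating the points $(y_s,z_s)$. Under the hypothesis that polynomial is constant, so $D(0)=z_0=z_{a+1}=0$.
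\end{proof}

\subsection{Lemma: propagation to all weights}

\begin{lem}\label{A3}
The function $g_2$ extends to an exponential polynomial on $\ZZ$, and
\[
\psi_2(x+2p,p+1)=g_2(x)+B_2(x)\,\psi_2(x+2p,p)\qquad\big(x\in\ZZ,\ p\ge\max(0,-x)\big).
\]
\end{lem}

\begin{proof}
Let $\mathcal G$ be the span of the sequences $(g_2(\ell+bk))_{k\in\NN}$ with $\ell\ge0$. By (a), it has dimension at most $a+1$. The shift preserves $\mathcal G$ and is injective on it by lemma \ref{A2}, hence bijective. So $g_2$ extends to an exponential polynomial, and $k\mapsto g_2(x+bk)$ lies in $\mathcal G$ for every $x\in\ZZ$.

Let $\Delta(x,p)$ be the difference of the two sides of the asserted identity. It is the eigenvalue of
\[
T=E_2F_2-g_2(H_2)-B_2(H_2)F_2E_2
\]
in $H_2$-weight $x$ and $2$-depth $p$. Fix $N$. By (c), $\Delta(x,p)=0$ for $p\le N$ and large $x$. Suppose that $\Delta(x,m)\ne0$ for some $m\le N$, with $x$ maximal. Then $m\ge1$.

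Take $(\lambda_1,\lambda_2)=(n,x+2m)$ with $n$ large, and put $u=F_2^mv\ne0$. The vector $F_1^ku$ has $H_2$-weight $x+bk$ and is killed by $E_2^{m+1}$. Hence
\[
TF_1^ku=\delta_{k,0}\,\Delta(x,m)\,u .
\]
Project the layer $V^m$ onto the $1$-string through $u$, along the shorter strings. Each of the three terms of $TF_1^ku$ becomes a function of $k$ times $F_1^ku$, and on $0\le k\le n$ each function agrees with an element of $\cD^{n+am}$. For the first term this follows from lemma \ref{WE}, since $E_2$ and the projection commute with $F_1$. For the second it follows from (a). For the third the function is
\[
\psi_2(x+2m,m)\,B_2(x+bk)\,D_0^{n+a(m-1)}(k),
\]
and (b) applies. Lemma \ref{A2} now gives $\Delta(x,m)=0$, a contradiction.
\end{proof}

By the mirror statement, $G$ and $Z$ extend to $\ZZ$, and \eqref{Z} holds whenever $0\le k\le n+1$. The case $k=n+1$ shows that $Z$ is even, so $G$ is odd. Since $\psi_1$ has no zero,
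\begin{equation}\label{inj}
Z(x)\ne Z(y)\qquad(x>y\ge0,\ \ x\equiv y\bmod2).
\end{equation}

\subsection{Lemma: the three-term recurrence}

\begin{lem}\label{A4}
There is a function $\sigma$ on $\ZZ$, with periods $2$ and $a$, such that
\begin{equation}\label{three}
G(x+2)+G(x-2)=\sigma(x)\,G(x)\qquad(x\in\ZZ).
\end{equation}
\end{lem}

\begin{proof}
Put $\Theta_n=D^n_{a-1}/D^n_a$ on $a\le k\le n$. By (b) for $r=a$ and $r=a-1$, the function $\Theta_n$ is an affine function of $\Theta_{n+a}$. By \eqref{D},
\[
\Theta_n(k)-\Theta_n(k-1)=\Theta_n(k-1)\,\frac{y_a-y_{a-1}}{y_{a-1}-y_k}\ne0 ,
\]
and therefore
\[
\frac{\Theta_n(k)-\Theta_n(k-1)}{\Theta_n(k+1)-\Theta_n(k)}=\frac{y_{a-1}-y_{k+1}}{y_a-y_k}\qquad(a<k<n).
\]
This ratio is unchanged by $n\mapsto n+a$. Put $k=a+p$ and $x=n+1-k$. We find that, for $p\ge1$,
\[
\gamma_p(x)=\frac{Z(x+p+2)-Z(x-p-2)}{Z(x+p)-Z(x-p)}
\]
has period $a$ on $x\ge2$. Extend it periodically to $\ZZ$ and put $\sigma=\gamma_1-1$. For large $x$, the definition of $\gamma_1$ is \eqref{three}, and that of $\gamma_2$ then reads
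\begin{equation}\label{two}
\big(\sigma(x+1)-\gamma_2(x)\big)G(x+1)+\big(\sigma(x-1)-\gamma_2(x)\big)G(x-1)=0 .
\end{equation}
Multiply \eqref{three} by $\Gamma(x-2)$ and \eqref{two} by $\Gamma(x-1)$. They become polynomial identities in translates of $g_1$, $B_1$, $\sigma$ and $\gamma_2$, which are exponential polynomials. So both hold on all of $\ZZ$.

Suppose that $\sigma(x+1)\ne\sigma(x-1)$ for some $x$, which we may take large. Then \eqref{two} is the same nontrivial linear relation at $x$ and at $x+2a$. Hence $G(z+2a)=cG(z)$ for $z=x\pm1$ and some constant $c$. By \eqref{three} this holds for all $z\equiv x+1\bmod2$. As $G$ is odd, $c^2=1$.

Therefore $Z(z+4a)-Z(z)$ is constant on the class $z\equiv x\bmod2$. As $Z$ is even, the substitution $z\mapsto-z-4a$ shows that this constant is zero. This contradicts \eqref{inj}.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of theorem \ref{solve}]
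\emph{Conditions (S1)--(S3).} For each value of $\sigma$, choose $t$ with $\sigma=t+t^{-1}$. This defines a function $t_1$. By \eqref{three}, $\sigma$ does not depend on the chosen neighbour of the vertex $1$, so (S2) holds.

If $t_1(1)=-1$, then $G(3)=-2G(1)-G(-1)=-G(1)$ and $\psi_1(3,2)=0$, which is impossible. In all other cases, the odd solutions of \eqref{three} on a parity class are the multiples of $t^{-\lfloor x/2\rfloor}\qn{x}_t$. Substituting in \eqref{Z} gives (S1), with
\[
B_1(x)=t_1(x)^{-1}\varphi_1(x)/\varphi_1(x+2).
\]
If $t$ had finite order $k\ge3$, then $P_t(n,k)$ would vanish. So (S3) holds. All this applies to every vertex.

\medskip
\emph{The edge equation.} Put $\omega_1(x)=\varphi_1(x+a)/\varphi_1(x)$ and $\omega_2(x)=\varphi_2(x+b)/\varphi_2(x)$. Lemma \ref{A1} gives $\omega_1(x)=\zeta_1\omega_1(x+2)$.

Let $n>2a$ be such that $t=t_1(n)\ne-1$; any odd $n>2a$ will do. The group $t^\ZZ$ is then torsion-free. By (S1), the function $D^n_s(k)\prod_{j=0}^{k-1}\omega_1(n-2j)$ is a constant multiple of
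\[
\prod_{j=0}^{s-1}\qn{k-j}_{1/t}\ \prod_{j=1}^{a-s}\qn{n-k+j}_t .
\]
Fix $\ell\ge0$. By (a),
\begin{equation}\label{edge}
g_2(\ell+bk)\prod_{j=0}^{k-1}\omega_1(n-2j)=\Pi_n(k)\qquad(0\le k\le n),
\end{equation}
where $\Pi_n\neq0$ is a polynomial of degree at most $a$ in $t^{-k}$, or in $k$ if $t=1$. Its order is at most $a+1$ and its bases lie in $S=\{1,t^{-1},\dots,t^{-a}\}$.

By \eqref{edge}, $\Pi_{n+2m}(k)=\zeta_1^{-mk}\Pi_n(k)$ for $0\le k\le n$, hence for all $k$. So a base $z$ of $\Pi_n$ satisfies $z\zeta_1^{-m}\in S$ for all $m\ge0$. Thus $\zeta_1$ is a root of unity in $t^\ZZ$, and $\zeta_1=1$. Likewise $\zeta_2=1$. So $\omega_1$ and $\omega_2$ have period $2$, and
\begin{equation}\label{edge2}
\omega_1(n)^k\,\varphi_2(\ell+bk)\,\qn{\ell+bk}_{t_2(\ell)}=\Pi_n(k)\qquad(k\ge0).
\end{equation}

As $\omega_2$ has period $2$, we can write $\varphi_2(\ell+bk)=cz^k+c'(-z)^k$. The bases of $k\mapsto\qn{\ell+bk}_{t_2(\ell)}$ are $1$ and $t_2(\ell)^b$, and the latter is not $-1$ by (S2) and (S3). If $cc'\ne0$, then $\Pi_n$ has two opposite bases, although $-1\notin t^\ZZ$. So $k\mapsto\varphi_2(\ell+bk)$ is geometric, of ratio $\omega_2(\ell)$. From \eqref{edge2} we conclude that, whenever $t_1(n)\ne-1$,
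\begin{equation}\label{S}
\omega_1(n)\omega_2(\ell)\in S,\qquad\omega_1(n)\omega_2(\ell)\,t_2(\ell)^b\in S .
\end{equation}

If $t$ is not a root of unity, then $\Pi_n$ has no term $kz^k$, so $t_2(\ell)\ne\pm1$ for all $\ell$. By connectedness, either all the $t_i(x)$ are $\pm1$, or none is a root of unity.

\medskip
\emph{Condition (S4).} In the first case, \eqref{S} and its mirror give $\omega_1(n)\omega_2(\ell)=1$ whenever $n$ or $\ell$ is odd. So $\omega_1$ and $\omega_2$ are constant, with product $1=t_1(x)^{-a}=t_2(x)^{-b}$.

In the second case, \eqref{S} and its mirror give $t_2(\ell)^b=t_1(n)^m$ and $t_1(n)^a=t_2(\ell)^{m'}$, with $|m|\le a$ and $|m'|\le b$. Then $mm'=ab$, so $m=\pm a$. Choose a homomorphism $\nu:K^\times\to\QQ$ which is nonzero on one $t_i(x)$, hence on all of them. Each $t_i(x)$ was chosen only up to inversion, so we may assume that all $\nu(t_i(x))$ are positive. Then $m=a$, and \eqref{S} forces
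\[
\omega_1(n)\omega_2(\ell)=t_1(n)^{-a}=t_2(\ell)^{-b}
\]
for all $n$ and $\ell$. This value depends on neither $n$ nor $\ell$, so $\omega_1$ and $\omega_2$ are constant.

In both cases (S4) holds on the edge, with $q_{12}=\omega_1$ and $q_{21}=\omega_2$. For non-adjacent vertices it holds with $q_{ij}=1$.
\end{proof}

\end{document}
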